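\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lv}{\mathfrak l}
\newcommand{\nr}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\hI}{\widehat I}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Harish-Chandra modules at infinity]{Harish-Chandra modules over classical Lie superalgebras at infinity}
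\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple weight modules with finite-dimensional weight spaces over the Lie superalgebras $\gl(m|n)$ and $\osp(m|2n)$ with $m+n=\infty$, and over the strange Lie superalgebras $\q(\infty)$ and $\p(\infty)$. Every such module is a multiplicity-free oscillator module, a natural module, or a highest weight type module. The last are induced, along a discrete order, from a direct sum of finite-dimensional Lie superalgebras. Along the way, we prove that the support of any simple weight module over one of these superalgebras, of finite or infinite rank, has an exchange property. Our results remove the boundedness hypothesis from the classifications of Grantcharov--Penkov--Serganova and Calixto--Penkov.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

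Weight modules with finite-dimensional weight spaces, also called Harish-Chandra modules, form a large class of representations in which the simple objects can often be listed. For finite-dimensional reductive Lie algebras this was done by Fernando \cite{F} and Mathieu \cite{M}. For finite-dimensional classical Lie superalgebras the corresponding theory is due to Dimitrov--Mathieu--Penkov \cite{DMP}, Grantcharov \cite{G} and Gorelik--Grantcharov \cite{GG}.

Letting the rank grow gives the classical Lie algebras and superalgebras \textit{at infinity}. Their Borel subalgebras correspond to arbitrary linear orders on a countable set, so there are uncountably many non-conjugate ones. Weight modules over the Lie algebras were studied by Dimitrov--Penkov \cite{DP}, and the simple ones with \textit{uniformly bounded} multiplicities were classified by Grantcharov--Penkov \cite{GP}. It is reported in \cite{GP} that Dimitrov outlined, in seminar talks, a classification for $\ssl(\infty)$ without this bound.

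For the superalgebras, Calixto--Penkov \cite{CP} classified the simple modules which are both integrable and bounded. Grantcharov--Penkov--Serganova \cite{GPS} classified all simple bounded modules in the special linear and orthosymplectic cases. To our knowledge, no classification without boundedness is available for any of these superalgebras with non-zero odd part. Two usual tools are missing here. The odd part is infinite-dimensional, so restriction to the even part need not preserve finite length. Moreover, odd isotropic roots give neither symmetries of the support nor injective root vectors.

In this paper we solve the problem for $\gl(m|n)$, $\osp(m|2n)$, $\q(\infty)$ and $\p(\infty)$ by a single argument. More precisely, we do the following.
\begin{itemize}
\item Prove an exchange property for the support of every simple weight module.
\item Show that a simple Harish-Chandra module having a weight from which one can move in all root directions of some $\ssl(\infty)$ is an oscillator module.
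\item Show that every other simple Harish-Chandra module is a natural module or a highest weight type module, and that all these modules do occur.
\end{itemize}
The precise statement is Theorem \ref{Tmain}. It reduces the problem to the finite rank classifications quoted above, although its proof does not use them.

Our strategy comes from Pal's work on extended affine Lie algebras \cite{P}, which in turn draws on Lu--Zhao \cite{LZ}. There the shape of the support separates the bounded modules from those of highest weight type, and the latter are a priori attached to an order which may be dense. Dense orders are excluded in \cite[Section 10]{P} as follows: infinitely many vectors, each obtained by applying two root vectors, lie in one weight space, and a linear relation among them is hit with operators which isolate its coefficients. We use this device in Lemma \ref{Ltensor}, with the index set of the root system in place of the lattice $\ZZ^2$. In our setting an order with an infinite interval can survive, and the device determines the resulting modules completely. The exchange property is the new ingredient which lets us handle odd roots.

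\smallskip
\noindent\textbf{Organization of the paper.} In Section \ref{S2}, we introduce the superalgebras, and in Section \ref{S3}, the modules which occur in the classification. Section \ref{S4} contains the exchange property (see Lemma \ref{Lexch}). In Section \ref{S5}, we classify the modules with an interior weight (see Proposition \ref{Posc}). In Section \ref{S6}, we treat the remaining ones (see Propositions \ref{Pnull} and \ref{Phw}). The main results are collected in Section \ref{S7}.

\smallskip
\noindent\textbf{Notations.} The ground field is $\CC$. Modules and submodules are $\ZZ_2$-graded, brackets are supercommutators, and we identify modules which differ by a parity shift. A \textit{character} is a one-dimensional module. We often use Ramsey's theorem: if the $r$-element subsets of an infinite set are coloured with finitely many colours, then some infinite subset is monochromatic.

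\section{Classical Lie superalgebras at infinity}\label{S2}

\subsection{Definitions}
Let $I=I_{\bar0}\sqcup I_{\bar1}$ be a countably infinite set. Throughout, $\g$ is one of the following Lie superalgebras of finitary matrices, $E$ is its natural module, and $\h=\bigoplus_{i\in I}\CC h_i$ is its subalgebra of even diagonal matrices. Define $\e_i\in\h^*$ by $\e_i(h_j)=\delta_{ij}$, and write $\mu_i=\mu(h_i)$ for $\mu\in\h^*$. In the list, $i\neq j$.

\smallskip
\noindent\textit{Type $A$.}
\begin{itemize}
\item $\gl(m|n)$, where $m=|I_{\bar0}|$ and $n=|I_{\bar1}|$, with the matrix units as basis. The roots are $\e_i-\e_j$.
\item $\q(\infty)$, where $I=I_{\bar0}$. It is spanned by the matrix units $e_{kl}$ and the elements $\bar e_{kl}=\zeta e_{kl}$, where $\zeta$ is odd, commutes with matrices and satisfies $\zeta^2=1$. The roots are $\e_i-\e_j$.
\end{itemize}
\noindent\textit{Type $BC$.}
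\begin{itemize}
\item $\osp(m|2n)$, where $I_{\bar0}$ indexes the orthogonal part and $I_{\bar1}$ the symplectic part. The roots are $\pm\e_i\pm\e_j$, the $\pm2\e_i$ with $i\in I_{\bar1}$ and, if $0$ is a weight of $E$, all $\pm\e_i$. For $m=\infty$ we allow both choices of $\h$.
\item $\p(\infty)$, where $I=I_{\bar0}$. The even roots are $\e_i-\e_j$, and the odd roots are $\pm(\e_i+\e_j)$ and $2\e_i$.
\end{itemize}
No step below requires the odd part of $\g$ to be non-zero.

For $F\subseteq I$, let $\g_F$ be the subalgebra of the same kind with index set $F$. Put
\[
\hI=I\sqcup\{0\}\sqcup(-I),\qquad \e_{-i}=-\e_i,\quad h_{-i}=-h_i,\quad \e_0=0 .
\]
We call an infinite set $J$ \textit{admissible} if it lies in one of $\pm I_{\bar0}$, $\pm I_{\bar1}$. In that case there are even root vectors $e_{jk}$ of weight $\e_j-\e_k$ ($j\ne k$ in $J$) which bracket like matrix units, with $[e_{jk},e_{kj}]=h_j-h_k$. They generate a subalgebra $\ssl(J)$, whose natural module we denote by $E_J$.

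\subsection{Properties}
The following facts can be read off from the matrices.

\smallskip
\noindent(P1) Every weight of $\g$ has the form $\e_p+\e_q$ with $p,q\in\hI$, and the root spaces are finite-dimensional. In type $A$, the coordinates of a root add up to $0$.

\noindent(P2) In type $A$, $\g_{\e_i-\e_j}=[\g_{\e_i-\e_k},\g_{\e_k-\e_j}]$ for distinct $i,j,k\in I$. In type $BC$, if $\e_p+\e_q$ is a root and $k\notin\{0,\pm p,\pm q\}$, then $\g_{\e_p+\e_q}=[\g_{\e_p+\e_k},\g_{\e_q-\e_k}]$. The root spaces generate $[\g,\g]$, and $\g=[\g,\g]+\g_{\{b\}}$ for any $b\in I$.

\noindent(P3) If $j,k\in I\setminus F$ are distinct, then $\g_{\pm\e_j\pm\e_k}$ supercommutes with $\g_F$.

\noindent(P4) If $J$ is admissible and $p\notin\pm J$, then $\bigoplus_{j\in J}\g_{\e_j+\e_p}$ is a sum of copies of $E_J$, and $\bigoplus_{j\in J}\g_{-\e_j+\e_p}$ is a sum of copies of its restricted dual $E_J^*$.

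\subsection{Weight modules}
A weight module $V=\bigoplus_{\mu\in\h^*}V_\mu$ has support $S=\{\mu\mid V_\mu\ne0\}$. It is a \textit{Harish-Chandra module} if every $V_\mu$ is finite-dimensional. Let $U_0$ be the centralizer of $\h$ in $U(\g)$. We use the standard fact that $V\mapsto V_\mu$ is a bijection from the simple weight modules with $V_\mu\neq0$ to the simple $U_0$-modules on which $\h$ acts by $\mu$. The same holds for the subalgebras which occur below.

\begin{dfn}
A weight $\mu\in S$ is \textit{interior} if there is an admissible set $J$ such that $\mu+\e_j-\e_k\in S$ for all $j,k\in J$. We then say that $\mu$ is interior along $J$.
\end{dfn}

\section{Examples of simple Harish-Chandra modules}\label{S3}

\subsection{Highest weight type modules}
A \textit{height function} is a map $\xi:\hI\to\ZZ$ with finite fibres such that $\xi(-p)=-\xi(p)$. We extend it linearly by $\xi(\e_p)=\xi(p)$. The sign of $\xi$ on the weights of $\g$ gives a decomposition $\g=\nr^-\oplus\lv\oplus\nr^+$. Here $\lv=\bigoplus_{n\ge0}\lv_n$, where $\lv_n=\lv\cap\g_{\{i\,:\,|\xi(i)|=n\}}$. Each ideal $\lv_n$ is a sum of at most two finite-dimensional superalgebras of the form $\gl(a|b)$, $\q(a)$, $\osp(a|2b)$ or $\p(a)$.

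Let $N$ be a simple weight $\lv$-module, and let $\nr^+$ act on it by zero. The induced $\g$-module $U(\nr^-)\otimes N$ has a unique simple quotient $L_\xi(N)$, which we call a \textit{highest weight type module}.

Let $N_n$ be a simple Harish-Chandra $\lv_n$-module for each $n$. Suppose that for almost all $n$ we are given an even vector $v_n$ which spans a weight space of $N_n$. Then we can form the restricted tensor product $\bigotimes_n(N_n,v_n)$, spanned by the tensors in which almost all factors equal $v_n$. Integrable $\ssl(\infty)$-modules induced from such products appear in \cite{Ca}.

\begin{ppsn}\label{Pind}
\
\begin{enumerate}
\item The simple Harish-Chandra $\lv$-modules are the simple subquotients of the products $\bigotimes_n(N_n,v_n)$. If $\g\ne\q(\infty)$, these products are simple.
\item $L_\xi(N)$ is a Harish-Chandra module if and only if $N$ is one.
\item $L_\xi(N)$ has no interior weight.
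\end{enumerate}
\end{ppsn}

\begin{proof}
(1) The products clearly have finite-dimensional weight spaces. Conversely, let $N_\mu$ be a non-zero weight space of a simple Harish-Chandra module. It is simple over $U(\lv)_0=\bigotimes_nU(\lv_n)_0$, and hence over finitely many of the factors. By Schur's lemma, the other factors act through $\CC$ or through $\CC[\zeta]$, with $\zeta$ an odd involution. They supercommute with each other, so at most one of them involves $\zeta$. Thus $N_\mu$ is a subquotient of a product of finite-dimensional simple $U(\lv_n)_0$-modules, almost all one-dimensional. These are weight spaces of the required modules $N_n$. If $\g\neq\q(\infty)$, then $U_0$ is even, so the $N_n$ have only scalar endomorphisms and their product is simple.

(2) For $n\ge1$, let $\xi_n(p)$ be the sign of $\xi(p)$ if $|\xi(p)|\ge n$, and $0$ otherwise. Each $\xi_n$ vanishes on the roots of $\lv$. Moreover,
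\begin{equation}\label{Exi}
\xi(\e_p+\e_q)<0\ \Longrightarrow\ \xi_n(\e_p+\e_q)\le0,\ \text{with strict inequality for } n=\max(|\xi(p)|,|\xi(q)|).
\end{equation}
Fix a weight $\mu$ of $N$ and a weight $\nu$ of $U(\nr^-)\otimes N$. There is $n_0$ with $\xi_n(\nu-\mu)=0$ for $n>n_0$. By \eqref{Exi}, a monomial in $U(\nr^-)$ which contributes to $\nu$ involves only roots $\e_p+\e_q$ with $|\xi(p)|,|\xi(q)|\le n_0$. Its length is at most $\xi(\mu-\nu)$. There are finitely many such monomials, which proves (2).

(3) Keep $\mu,\nu,n_0$. An admissible set contains $j,k$ with $\xi(j)>\xi(k)$ and $|\xi(j)|,|\xi(k)|>n_0$. By \eqref{Exi}, $\xi_n(\nu+\e_j-\e_k-\mu)>0$ for some $n>n_0$. Hence $\nu+\e_j-\e_k$ is not a weight.
\end{proof}

\subsection{Oscillator modules}\label{SSosc}
Let $\g=\gl(m|n)$ or $\osp(m|2n)$. Declare one of $I_{\bar0},I_{\bar1}$ to be \textit{bosonic} and the other to be \textit{fermionic}. For $\gl(m|n)$ both choices are allowed, while for $\osp(m|2n)$ the bosonic set is $I_{\bar1}$.

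Let $\D$ be the Weyl--Clifford superalgebra with generators $x_i,\partial_i$ ($i\in I$), which are even for bosonic $i$ and odd for fermionic $i$. The only non-zero brackets of generators come from $[\partial_i,x_i]=1$. If $\g$ has the roots $\pm\e_i$, we add an odd generator $z_0$ with $z_0^2=1$ which supercommutes with the others. There is a standard embedding $\phi:\g\to\D$. For $\gl(m|n)$ it is $e_{ij}\mapsto x_i\partial_j$. For $\osp(m|2n)$ its image is spanned by the supersymmetrized products of two generators.

Let $\theta\in\CC^I$, with $\theta_i\in\{0,1\}$ for fermionic $i$. Let $\Theta$ be the set of all $\nu\in\theta+\sum_i\ZZ\e_i$ such that
\begin{itemize}
\item $\nu_i\in\{0,1\}$ if $i$ is fermionic;
\item $\nu_i\ge0$ if $i$ is bosonic and $\theta_i\in\ZZ_{\ge0}$, and $\nu_i<0$ if $i$ is bosonic and $\theta_i\in\ZZ_{<0}$.
\end{itemize}
The $x_i$ and $\partial_i$ act in the usual way on the space $\F(\theta)$ with basis $\{x^\nu\}_{\nu\in\Theta}$, where $x^\nu=0$ for $\nu\notin\Theta$. If $z_0$ is present, we pass to the induced $\D$-module $\F(\theta)\oplus z_0\F(\theta)$. The \textit{oscillator module} $X(\theta)$ is the $\g$-submodule generated by $x^\theta$ (compare \cite{BBL,GP,GPS}). It has a basis of monomials of distinct weights, and any one of them can be taken to any other by root vectors. Hence it is simple and multiplicity-free.

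\begin{lmma}\label{Lrec}
If a simple weight $\g$-module $V$ embeds, via $\phi$, in a $\D$-module, then $V\cong X(\theta)$. Here $\theta_i$ is the eigenvalue of $x_i\partial_i$ on any chosen weight vector of $V$.
\end{lmma}

\begin{proof}
We have $x_i\partial_i\in\phi(\h)+\CC$, and $\phi(U_0)$ consists of polynomials in these elements. So $U_0$ acts on the chosen vector and on $x^\theta$ by the same character.
\end{proof}

\section{Some preliminary results on supports}\label{S4}

In this section $V$ is a simple weight module with support $S$, and its multiplicities are arbitrary. The first lemma is standard (see \cite{F,DMP}).

\begin{lmma}\label{Lstring}
Let $J$ be admissible, let $j\neq k$ in $J$, and put $\gamma=\e_j-\e_k$, $h_\gamma=h_j-h_k$.
\begin{enumerate}
\item $e_{jk}$ acts either injectively or locally nilpotently on $V$.
\item If $\nu\pm\gamma\in S$, then $\nu\in S$.
\item If $\mu,\mu+\gamma\in S$ and $\mu-\gamma\notin S$, then $\nu+\gamma\in S$ for all $\nu\in S$ with $(\nu-\mu)(h_\gamma)\le0$.
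\end{enumerate}
\end{lmma}

\begin{proof}
The vectors killed by a power of $e_{jk}$ form a submodule, which gives (1). Part (2) is clear if $e_{jk}$ or $e_{kj}$ is injective, and otherwise follows from $\ssl_2$-theory. In (3), $e_{kj}$ kills $V_\mu$ and so is locally nilpotent. If $e_{jk}$ is injective, we are done. Otherwise $\ssl_2$-theory gives $\mu(h_\gamma)\le-1$. Then $\nu(h_\gamma)\le-1$, so $\nu+\gamma\in S$.
\end{proof}

\begin{lmma}[Exchange property]\label{Lexch}
Let $\mu,\nu\in S$ and $\nu-\mu=\e_{a_1}+\dots+\e_{a_{2k}}$, where $k\geq1$ and $a_i\in\hI$. Then there is $s\ne1$ such that $\mu+\e_{a_1}+\e_{a_s}\in S$ and $\nu-\e_{a_1}-\e_{a_s}\in S$.
\end{lmma}

\begin{proof}
Fix a homogeneous $0\ne v\in V_\mu$. As $V$ is simple, there are homogeneous weight vectors $y_1,\dots,y_r\in\g$ with $0\ne y_1\cdots y_rv\in V_\nu$. Take $r$ minimal. Exchanging two adjacent factors then changes the vector only by a sign, since the error term is a shorter product of the same weight. So any subfamily of the $y_i$ can be applied first. Writing the weight of $y_i$ as $\e_{p_i}+\e_{q_i}$, we obtain
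\begin{equation}\label{Ecube}
\mu+\sum_{i\in T}(\e_{p_i}+\e_{q_i})\in S\qquad\text{for every } T\subseteq\{1,\dots,r\}.
\end{equation}

Consider $2r+2k$ vertices, labelled $p_1,q_1,\dots,p_r,q_r,-a_1,\dots,-a_{2k}$. The corresponding $\e$'s add up to zero. Hence the vertices can be matched in pairs with opposite labels; note that the number of labels $0$ is even. Join matched vertices by an edge, and also join $p_i$ to $q_i$ for each $i$. The last $2k$ vertices have degree one, and all the others have degree two. The path which starts at $-a_1$ therefore ends at some $-a_s$ with $s\neq1$. Let $T$ be the set of those $i$ for which it uses the edge $p_iq_i$. Then $\sum_{i\in T}(\e_{p_i}+\e_{q_i})=\e_{a_1}+\e_{a_s}$. Now apply \eqref{Ecube} to $T$ and to its complement.
\end{proof}

Taking $(a_1,\dots,a_4)=(-p,-q,r,s)$ gives the form that we shall use.

\begin{crlre}\label{Cfour}
Let $p,q,r,s\in\hI$. If $\mu+\e_p+\e_q$ and $\mu+\e_r+\e_s$ lie in $S$, then at least one of the following holds.
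\begin{enumerate}
\item[(i)] $\mu+\e_p+\e_q+\e_r+\e_s\in S$.
\item[(ii)] $\mu+\e_p+\e_r\in S$ and $\mu+\e_q+\e_s\in S$.
\item[(iii)] $\mu+\e_p+\e_s\in S$ and $\mu+\e_q+\e_r\in S$.
\end{enumerate}
\end{crlre}

\begin{rmk}
The proof of Lemma \ref{Lexch} uses only (P1), so it also applies in finite rank. For $\gl(m|n)$ and $\q(n)$, the conclusion is the exchange axiom for the bases of a polymatroid. In type $BC$, it is a form of the axiom for jump systems \cite{BC}.
\end{rmk}

\section{Modules with an interior weight}\label{S5}

Throughout this section, $V$ is a simple Harish-Chandra module and $\mu$ is interior along $J$. We may assume that $J\subseteq I$, and we shall replace $J$ by infinite subsets several times.

Since $V_\mu$ is finite-dimensional, it is simple over $U_0^F=U_0\cap U(\g_F)$ for some finite $F\subset I$. Remove from $J$ the elements of $F$ and one further element $b$. By (P3) and Schur's lemma, the weight zero part $U(\ssl(J))_0$ now acts on $V_\mu$ by scalars.

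\subsection{An oscillator submodule for $\ssl(J)$}

\begin{lmma}\label{Lpure}
After shrinking $J$, the $e_{jk}$ are either all injective or all locally nilpotent on $V$.
\end{lmma}

\begin{proof}
If not, Ramsey's theorem gives four indices, which we call $1,2,3,4$, such that $e_{jk}$ is locally nilpotent and $e_{kj}$ is injective whenever $j<k$. Applying the $e_{jk}$ with $j<k$ to a non-zero vector of weight $\mu+\e_1-\e_4$, we reach a vector $u\neq0$ killed by all of them. Let $\lambda$ be its weight.

Let $j<k<l$. Suitable products of the injective root vectors embed $V_\lambda$ and $V_{\lambda-\e_j+\e_l}$ in $V_\mu$ as $U_0^F$-modules. Both are therefore simple, and Schur's lemma gives $e_{kj}e_{lk}u=c\,e_{lk}e_{kj}u$ for some $c\in\CC$. Put $x=\lambda_j-\lambda_k$ and $y=\lambda_k-\lambda_l$. Applying $e_{jk}$ and $e_{kl}$ to this relation, we get
\[
x+1=cx,\qquad y=c(y+1).
\]
Hence $x\ne0$ and $x+y=-1$. The triples $(1,2,4)$ and $(2,3,4)$ now give $\lambda_1\neq\lambda_2$ and $\lambda_1=\lambda_4-1=\lambda_2$, a contradiction.
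\end{proof}

For $\theta\in(\CC\setminus\{0,-1\})^J$, form $\Theta$ and $\F=\F(\theta)$ as in \S\ref{SSosc}, using only bosonic variables indexed by $J$. Let $\F_t$ be spanned by the $x^\nu$ with $\sum_j(\nu_j-\theta_j)=t$. Under $e_{jk}\mapsto x_j\partial_k$, the $\F_t$ ($t\in\ZZ$) are simple $\ssl(J)$-modules with pairwise disjoint supports. In each $\F_t$, finitely many exponents can be prescribed freely within their ranges, because the other exponents can compensate. In particular, every monomial in the $x_j$ and $\partial_j$ is non-zero on $\F_t$.

\begin{lmma}\label{Lsub}
Let $0\neq v\in V_\mu$ be homogeneous. After shrinking $J$, we have $U(\ssl(J))v\cong\F_0$ for some $\theta\in(\CC\setminus\{0,-1\})^J$.
\end{lmma}

\begin{proof}
Put $M=U(\ssl(J))v$, so that $M_\mu=\CC v$. Write $e_{kj}e_{jk}v=p_{jk}v$.

\smallskip\noindent\textbf{Claim.} $M$ is simple, $p_{jk}\ne0$, and $e_{jk}e_{kl}v=a_{jkl}\,e_{jl}v$ for some scalars $a_{jkl}$, whenever $j,k,l$ are distinct.

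If all the $e_{jk}$ are injective, then all weight spaces of $M$ are one-dimensional and the claim is clear. Suppose that they are all locally nilpotent. For finite $J_0\subset J$, the module $U(\ssl(J_0))v$ is finite-dimensional and is generated by a one-dimensional weight space. So it is simple, and hence so is $M$. As $\mu+\e_j-\e_k\in S$, $\ssl_2$-theory shows that $e_{kj}e_{jk}$ is non-zero on $V_\mu$. Thus $p_{jk}\ne0$.

For $|J_0|=3$, it follows that $\mu$ has multiplicity one and is not on the boundary of the weight diagram of $U(\ssl(J_0))v$. The multiplicities of $\ssl_3$-modules increase by one on each hexagonal layer. So this module is a symmetric power of the natural module or of its dual, and it is multiplicity-free. Hence the claim.

\smallskip
We also have $e_{kl}e_{jk}v=(a_{jkl}-1)e_{jl}v$. Apply $e_{kj}$ to this identity, and $e_{lk}$ to the identity in the claim. This gives
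\[
p_{jk}=(a_{jkl}-1)a_{kjl},\qquad p_{kl}=a_{jkl}(a_{jlk}-1).
\]
Since $p_{kj}-p_{jk}=\mu_j-\mu_k$, the number $t_{jkl}=a_{jkl}-1-\mu_k$ is symmetric in $j,k,l$, and
\[
p_{jk}=(\mu_k+t_{jkl})(\mu_j+t_{jkl}+1).
\]
So each pair $\{j,k\}$ allows at most two values of $t_{jkl}$. Order these values, enumerate $J$, and colour each increasing triple by the positions of $t_{jkl}$ in the lists of its three pairs. On a monochromatic subset, $t_{jkl}$ is determined by any one of the three pairs, so it is a constant $t$.

Shrink $J$ to such a subset and put $\theta_j=\mu_j+t$. Then
\[
e_{kj}e_{jk}v=\theta_k(\theta_j+1)v,\qquad e_{jk}e_{kl}v=(\theta_k+1)e_{jl}v,
\]
and $\theta_j\notin\{0,-1\}$ by the claim. The vector $x^\theta\in\F_0$ satisfies the same relations. They determine the action of all the cycles $e_{j_1j_2}e_{j_2j_3}\cdots e_{j_rj_1}$, which together with the Cartan subalgebra generate $U(\ssl(J))_0$. Hence $M\cong\F_0$.
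\end{proof}

\subsection{Passing from $\ssl(J)$ to $\g$}
We keep this $J$ and $\theta$, and denote the standard basis of $E_J$ by $\{n_j\}$. The proof of the next lemma follows the idea of \cite[Section 10]{P}.

\begin{lmma}\label{Ltensor}
Let $\varphi:E_J\otimes\F_t\to V$ be an $\ssl(J)$-homomorphism under which each weight space has finite-dimensional image. Then $\varphi(n_j\otimes f)=\psi(x_jf)$ for a unique homomorphism $\psi:\F_{t+1}\to V$. The same holds with $E_J^*$, $\partial_j$ and $\F_{t-1}$ in place of $E_J$, $x_j$ and $\F_{t+1}$.
\end{lmma}

\begin{proof}
The map $n_j\otimes f\mapsto x_jf$ is a homomorphism onto $\F_{t+1}$. We show that its kernel lies in $K=\ker\varphi$. A weight space of $E_J\otimes\F_t$ has a basis $u_j=n_j\otimes x^{\nu-\e_j}$, where $\nu$ is fixed and $j$ runs over the indices with $\nu-\e_j\in\Theta$.

\smallskip\noindent\textit{Case 1.} $\nu\in\Theta$.

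Here $j$ runs over the infinite set $\{j\mid\nu_j\ne0\}$, and we must show that $K$ contains all differences $u_j-u_l$. For $j\neq k$ in this set, put $\Omega_{jk}=e_{kj}e_{jk}-\nu_k(\nu_j+1)$. A direct calculation gives
\[
\Omega_{jk}u_j=\nu_k(u_k-u_j),\qquad \Omega_{jk}u_l=0\quad(l\ne j,k).
\]
By hypothesis, $K$ contains a finite sum $\sum_i c_iu_i$ with some $c_j\ne0$. Applying $\Omega_{jk}$, we see that $u_j-u_k\in K$ whenever $c_k=0$. Given $l\ne j$, choose such a $k\neq l$ and apply $\Omega_{jl}$ to $u_j-u_k$. This gives $u_j-u_l\in K$.

\smallskip\noindent\textit{Case 2.} $\nu\notin\Theta$.

Now there is a single basis vector $u_j$, and $\nu_j=0$, $\theta_j\in\ZZ_{<0}$. Choose distinct $k,l\neq j$ with $\nu_k=\theta_k$ and $\nu_l=\theta_l$. Then $\nu'=\nu-\e_j+\e_k\in\Theta$. By Case 1,
\[
w=n_k\otimes x^{\nu'-\e_k}-n_l\otimes x^{\nu'-\e_l}\in K .
\]
Both monomials are killed by $x_j$, so $u_j=e_{jk}w\in K$.

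\smallskip
The dual statement follows by applying the automorphism $x_j\mapsto\partial_j$, $\partial_j\mapsto-x_j$. It sends $e_{jk}$ to $-e_{kj}$ and replaces each $\theta_j$ by $-1-\theta_j$.
\end{proof}

\begin{ppsn}\label{Posc}
$\g$ is $\gl(m|n)$ or $\osp(m|2n)$. Up to a twist by a character, $V$ is an oscillator module $X(\theta')$ for which $J$ is bosonic and $\theta'_j=\theta_j$ for all $j\in J$.
\end{ppsn}

\begin{proof}
Put $W_t=\mathrm{Hom}_{\ssl(J)}(\F_t,V)$ and $W=\bigoplus_tW_t$.

\smallskip\noindent\textbf{Claim 1.} $V=\bigoplus_t\F_t\otimes W_t$. If $\{y_j\}_{j\in J}$ is the standard basis of a copy of $E_J$ as in (P4), then $y_j$ acts as $x_j\otimes A$ for an operator $A$ on $W$ independent of $j$. For a copy of $E_J^*$, the same holds with $\partial_j$ in place of $x_j$.

Call $w\in W_t$ \textit{good} if it is homogeneous and sends monomials to $\h$-weight vectors. For good $w$, the map $n_j\otimes f\mapsto y_jw(f)$ sends each weight space into one weight space of $V$. By Lemma \ref{Ltensor}, it equals $n_j\otimes f\mapsto(Aw)(x_jf)$ for some $Aw\in W_{t+1}$, which is again good. The same applies to $E_J^*$.

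By (P2), $\g$ is generated by the spaces in (P4) together with $\g_{\{b\}}$, which commutes with $\ssl(J)$. So the sum of the images of the good maps is a $\g$-submodule. It is non-zero by Lemma \ref{Lsub}, and hence equals $V$. Thus $V$ is a semisimple $\ssl(J)$-module and the good maps span $W$. Hence the claim.

\smallskip\noindent\textbf{Claim 2.} $\g\ne\q(\infty)$, and in type $BC$ both $\pm2\e_j$ are roots for $j\in J$.

In $\q(\infty)$, the element $\bar e_{jk}=[\bar e_{jb},e_{bk}]$ with $j\ne k$ acts as $x_j\partial_k\otimes T$, with $T$ independent of $j,k$. As $\bar e_{jk}^{\,2}=0$, we have $T^2=0$. Then $e_{jl}=[\bar e_{jk},\bar e_{kl}]$ acts by zero, which is false.

In type $BC$, suppose that $2\e_j$ is not a root; the case of $-2\e_j$ is the same with $\partial$ in place of $x$. Let $y_j\in\g_{\e_j+\e_b}$ and $y'_j\in\g_{\e_j-\e_b}$ be as in Claim 1. Then $[y_j,y'_k]$ acts as $x_jx_k\otimes[A,A']$. Taking $j=k$ gives $[A,A']=0$. By (P2), first $\g_{\e_j+\e_k}$ and then $e_{jl}$ acts by zero, which is again false. Hence the claim.

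\smallskip
So $\g=\gl(m|n)$, or $\g=\osp(m|2n)$ with $J\subseteq I_{\bar1}$. In both cases we may take $J$ to be bosonic.

\smallskip\noindent\textit{Case 1.} $\g=\gl(m|n)$.

For $c\in I\setminus J$, let $e_{cj}$ act as $\partial_j\otimes A_c$ and $e_{jc}$ as $x_j\otimes B_c$. For $j\ne k$ we have $[e_{jc},e_{dk}]=\delta_{cd}e_{jk}$ and $[e_{jc},e_{kd}]=[e_{cj},e_{dk}]=0$. Therefore
\[
[B_c,A_d]=\delta_{cd},\qquad [A_c,A_d]=[B_c,B_d]=0 .
\]
So $x_c\mapsto A_c$, $\partial_c\mapsto B_c$ turns $\F\otimes W$ into a $\D$-module, and $[\g,\g]$ acts on $V\subseteq\F\otimes W$ via $\phi$. For $j\in J$, the operator $h_j-x_j\partial_j\otimes1$ on $V$ commutes with $[\g,\g]$ and with $h_j$, so it is a scalar. After a twist by a multiple of the supertrace this scalar is zero. Then all of $\g$ acts via $\phi$, and Lemma \ref{Lrec} applies.

\smallskip\noindent\textit{Case 2.} $\g=\osp(m|2n)$.

Identify $\g$ with $\phi(\g)$, and let $z,z'$ run over the generators of $\D$ not indexed by $J$. Let $x_jz$ act as $x_j\otimes A_z$ and $\partial_jz$ as $\partial_j\otimes B_z$. From $[x_jz,\partial_kz']=[z,z']x_j\partial_k$ for $j\neq k$, we get
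\begin{equation}\label{EAB}
[A_z,B_{z'}]=[z,z'] .
\end{equation}
Since $x_jx_k=[x_j\partial_b,x_kx_b]$, this element acts as $x_jx_k\otimes T$ for some even $T$ which maps $W_t$ to $W_{t+2}$. Similarly $\partial_j\partial_k$ acts as $\partial_j\partial_k\otimes T'$.

For distinct $j,k,l$ we have $[\partial_j\partial_l,x_jx_k]=x_k\partial_l$ and $[\partial_j\partial_l,x_jz]=\partial_lz$. Evaluating these on $x^\nu\otimes w$, with $x^\nu$ not killed by $x_k\partial_l$, gives
\[
(\nu_j+1)T'T-\nu_jTT'=1,\qquad(\nu_j+1)T'A_z-\nu_jA_zT'=B_z
\]
on $W_t$. The exponent $\nu_j$ takes at least two values here. Hence $T'T=TT'=1$ and $B_z=T'A_z=A_zT'$.

Each $W_t$ therefore embeds in $\overline W=W/(T-1)W$, on which $A_z$ and $B_z$ induce the same operator. By \eqref{EAB}, $\F\otimes\overline W$ is a $\D$-module. The natural map $V\to\F\otimes\overline W$ is injective and commutes with the elements $x_jz$ and $\partial_jz$, which generate $\g$. Lemma \ref{Lrec} applies again.

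In both cases we apply that lemma to the vector $v$ of Lemma \ref{Lsub}, which gives $\theta'_j=\theta_j$ for $j\in J$.
\end{proof}

\section{Modules without interior weights}\label{S6}

In this section, $V$ is a simple weight module with no interior weight. Its multiplicities need not be finite. Fix $\mu\in S$. If $\g$ is of type $BC$, we call an admissible set $Z$ \textit{null} if $\mu\pm\e_j\pm\e_k\notin S$ for all distinct $j,k\in Z$ and all signs. In type $A$, no set is called null.

\subsection{Natural modules}

\begin{ppsn}\label{Pnull}
If there is a null set $Z$, then $V$ is a character, or $V\cong E\otimes\chi$ for a character $\chi$.
\end{ppsn}

\begin{proof}
The subalgebra $\ssl(Z)$ kills $V_\mu$. So its root vectors are locally nilpotent on $V$, and $\mu(h_j)$ is independent of $j\in Z$. For $\nu\in S$, let $\bar\nu=((\nu-\mu)(h_j))_{j\in Z}$, a finitely supported integer vector. By $\ssl_2$-theory we stay in $S$ if we permute finitely many entries of $\bar\nu$, or move one unit from an entry to a smaller entry. Using the zero entries, we can thus \textit{spread} $\bar\nu$ until all its entries lie in $\{0,\pm1\}$. This keeps both the sum of the positive entries and the sum of the negative entries.

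\smallskip\noindent\textbf{Claim 1.} No $\bar\nu$ has entries of both signs.

Otherwise, after spreading, $\bar\nu_j=1$ and $\bar\nu_k=-1$ for some $j,k$. By permuting entries, we see that $\nu-\e_j+\e_k$ is interior along a cofinite subset of $Z$.

\smallskip\noindent\textbf{Claim 2.} Every $\bar\nu$ is $0$ or $\pm\e_j$ for some $j\in Z$.

Replacing $Z$ by $-Z$ if necessary and spreading, we may assume that all entries lie in $\{0,1\}$ and that $\bar\nu_j=1$. Take $0\neq w\in V_\nu$ and a finite $F$ with $w\in U(\g_F)V_\mu$. Choose distinct $l,r\in Z\setminus\pm F$. By (P3), $\g_{\e_l+\e_r}w=0$. On the other hand $e_{lj}w\ne0$, and $e_{lj}\in[\g_{\e_l+\e_r},\g_{-\e_j-\e_r}]$ by (P2). Hence $\nu-\e_j-\e_r\in S$. By Claim 1, $j$ was the only non-zero entry of $\bar\nu$. Hence the claim.

\smallskip
If $\bar\nu=0$ for all $\nu\in S$, then by (P2) all root spaces act by zero, and $V$ is a character. Otherwise we may assume that $\bar\nu=\e_j$ for some $\nu\in S$. By Claim 2, $V_\nu$ is killed by every $\g_\alpha$ with $\alpha(h_j)>0$. It is also killed by every root space $\g_{\e_p\pm\e_k}$ with $k\in Z\setminus\{j\}$ and $p\neq\pm j,\pm k$. By (P2), it is then killed by every $\g_\alpha$ with $\alpha(h_j)\ge0$.

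Since also $\nu(h_j-h_k)=1$ for $k\in Z\setminus\{j\}$, the functional $\chi=\nu-\e_j$ vanishes on $\h\cap[\g,\g]$, so it defines a character of $\g$. Both $V$ and $E\otimes\chi$ are simple quotients of the module induced from the weight $\nu$ of the parabolic subalgebra $\h\oplus\bigoplus_{\alpha(h_j)\ge0}\g_\alpha$. This simple quotient is unique.
\end{proof}

\subsection{The order attached to a weight}
From now on, assume that there is no null set. For $p,q\in\hI$, write
\[
p\to q\quad\text{if}\quad\mu+\e_p-\e_q\in S .
\]
Then $p\to p$, and $p\to q$ is equivalent to $-q\to-p$. In type $A$, arrows only join indices of the same sign. Let $\preceq$ be the transitive closure of $\to$. Corollary \ref{Cfour}, applied with $(j,-k,k,-l)$, gives
\begin{equation}\label{Etrans}
j\to k\to l\quad\Longrightarrow\quad j\to l\quad\text{or}\quad j\to-k\to l .
\end{equation}
Call $j$ \textit{free} if there is $c\in\hI$ with $j\to c$ and $j\to-c$. In type $A$, only $0$ is free. By \eqref{Etrans},
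\begin{equation}\label{Efree}
\text{if $j$ is not free and $j\preceq l$, then $j\to l$.}
\end{equation}

\begin{lmma}\label{Lramsey}
Every infinite subset of $\hI$ contains $J$ or $-J$ for some admissible set $J$ with one of the following properties.
\begin{enumerate}
\item[(a)] There is $l\in J$ such that $j\to l$ and $l\not\to j$ for all $j\in J\setminus\{l\}$.
\item[(b)] For all distinct $j,k\in J$ we have $j\not\to k$ and, in type $BC$, also $j\to-k$.
\end{enumerate}
\end{lmma}

\begin{proof}
Enumerate an admissible subset. By Ramsey's theorem, we may assume that the answer to the question which of the four weights $\mu\pm\e_j\pm\e_k$ lie in $S$ is the same for all pairs $j<k$. The two weights $\mu\pm(\e_j-\e_k)$ cannot both lie in $S$, as $\mu$ is not interior. If exactly one does, then (a) holds for this set or its negative, with $l$ the first element. If neither does, then (b) holds for this set or its negative, because there is no null set.
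\end{proof}

\begin{lmma}\label{Lbetween}
For any $a,b\in\hI$, only finitely many $j$ satisfy $a\to j\to b$.
\end{lmma}

\begin{proof}
Suppose not. Replacing $(a,b)$ by $(-b,-a)$ if necessary, we find a set $J$ of such indices which is as in Lemma \ref{Lramsey} and contains none of $\pm a,\pm b$. We shall produce an interior weight.

In case (a), let $j,k\in J\setminus\{l\}$ be distinct. Apply Lemma \ref{Lstring}(3) with $\gamma=\e_j-\e_l$ and $\nu=\mu+\e_a-\e_k$. It gives $\mu+\e_a-\e_l+\e_j-\e_k\in S$. So $\mu+\e_a-\e_l$ is interior along $J\setminus\{l\}$.

In case (b), if $\g$ is of type $BC$, remove one element $l$ from $J$ and replace $b$ by $-l$. We still have $a\to j\to b$ for $j\in J$. In either type, $\mu-\e_b-\e_k\notin S$ for $k\in J$: in type $A$ this follows from (P1), and in type $BC$ it says that $l\not\to k$. For distinct $j,k\in J$, apply Corollary \ref{Cfour} with $(p,q,r,s)=(j,-b,a,-k)$. We have just excluded (ii), and (iii) is excluded since $j\not\to k$. Hence $\mu+\e_a-\e_b+\e_j-\e_k\in S$. By Lemma \ref{Lstring}(2), $\mu+\e_a-\e_b$ lies in $S$, and it is interior along $J$.
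\end{proof}

\begin{lmma}\label{Lfree}
For any infinite set of free indices, there is $b\in\hI$ such that $j\to b$ for infinitely many $j$ in the set.
\end{lmma}

\begin{proof}
Here $\g$ is of type $BC$. For each $j$ in the set, choose $c_j$ with $j\to\pm c_j$. If the $c_j$ take finitely many values, we are done. Otherwise we may pass to a subfamily and change signs so that the $c_j$ are distinct and form a set $C$ as in Lemma \ref{Lramsey}.

In case (a), let $c=c_j\ne l$. Apply Lemma \ref{Lstring}(3) with $\gamma=\e_c-\e_l$ and $\nu=\mu+\e_j-\e_c$, noting that $\e_j(h_\gamma)\le1=\e_c(h_\gamma)$. It gives $j\to l$.

In case (b), fix $l\in C$. For $c=c_j\ne l$ we have $j\to c\to-l$, while $-c\not\to-l$. So $j\to-l$ by \eqref{Etrans}.
\end{proof}

\begin{lmma}\label{Lfinite}
Every interval $[a,b]=\{j\mid a\preceq j\preceq b\}$ is finite, and only finitely many $j$ satisfy $j\preceq-j\preceq j$.
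\end{lmma}

\begin{proof}
Let $J\subseteq[a,b]$ be infinite. If infinitely many of its elements are not free, use \eqref{Efree}; otherwise use Lemma \ref{Lfree}. Either way, we can shrink $J$ so that $j\to b'$ for a fixed $b'$ and all $j\in J$. Repeating this for $-J\subseteq[-b,-a]$, we also get $a'\to j$ for a fixed $a'$. This contradicts Lemma \ref{Lbetween}.

If $j\preceq-j\preceq j$, then $j$ is free, since otherwise \eqref{Efree} would give $j\to\pm j$. Likewise $-j$ is free. So infinitely many such $j$ would lead to the same contradiction.
\end{proof}

The construction of $\xi$ in the next proof is a symmetric version of a known way to extend a poset with finite intervals to an order of type $\ZZ$ (see \cite{FM}).

\begin{ppsn}\label{Phw}
$V\cong L_\xi(N)$ for a height function $\xi$ and a simple weight $\lv$-module $N$.
\end{ppsn}

\begin{proof}
Call a set \textit{convex} if it contains $[a,b]$ whenever it contains $a$ and $b$. By Lemma \ref{Lfinite}, the convex hull of a finite set is finite. So $\hI$ is the union of finite convex sets $C_0\subseteq C_1\subseteq\cdots$ with $C_n=-C_n$, where $C_0$ contains all $j$ with $j\preceq-j\preceq j$. Put $D_n=C_n\setminus C_{n-1}$ for $n\geq1$.

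\smallskip\noindent\textbf{Claim.} $D_n=A_n\sqcup(-A_n)$, where $A_n$ is upward closed in $D_n$ and contains every element of $D_n$ which lies above an element of $C_{n-1}$.

Start with the set $A$ of the latter elements. It is upward closed in $D_n$, and $A\cap(-A)=\emptyset$ because $C_{n-1}$ is convex and symmetric. Suppose that $\pm j\in D_n\setminus A$. Choose the sign so that $j\not\preceq-j$, and add to $A$ all $k\in D_n$ with $j\preceq k$. For such $k$, we cannot have $-k\in A$, since $-k\preceq-j\notin A$. Nor can we have $j\preceq-k$, since then $j\preceq k\preceq-j$. So the enlarged set has the same properties, and the claim follows by repeating this step.

\smallskip
Define $\xi=0$ on $C_0$ and $\xi=\pm n$ on $\pm A_n$. This is a height function, and by the claim $p\preceq q$ implies $\xi(p)\le\xi(q)$. Consequently $\xi(\alpha)\le0$ for every root $\alpha$ with $\mu+\alpha\in S$, and so $\nr^+V_\mu=0$.

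Put $N=U(\lv)V_\mu$. Then $\nr^+N=0$ and $V=U(\nr^-)N$, so $N$ is the top component of $V$ for the grading defined by $\xi$. A non-zero $\lv$-submodule of $N$ generates $V$, and hence equals $N$. Thus $N$ is simple and $V\cong L_\xi(N)$.
\end{proof}

\section{Main results}\label{S7}

We now combine Sections \ref{S3}, \ref{S5} and \ref{S6}.

\begin{thm}\label{Tmain}
Let $\g$ be $\gl(m|n)$ or $\osp(m|2n)$ with $m+n=\infty$, or $\q(\infty)$, or $\p(\infty)$. Up to parity and a twist by a character, the simple Harish-Chandra $\g$-modules are exactly the following.
\begin{enumerate}
\item The highest weight type modules $L_\xi(N)$. Here $\xi$ is any height function, and $N$ is a restricted tensor product $\bigotimes_n(N_n,v_n)$ of simple Harish-Chandra modules over the finite-dimensional superalgebras $\lv_n$ (for $\q(\infty)$, a simple subquotient of such a product).
\item For $\gl(m|n)$ and $\osp(m|2n)$, the oscillator modules $X(\theta)$ such that $\theta_j\notin\{0,-1\}$ for infinitely many bosonic $j$.
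\item For $\osp(m|2n)$ and $\p(\infty)$, the natural module $E$.
\end{enumerate}
The three classes are pairwise disjoint.
\end{thm}

\begin{proof}
The listed modules are simple Harish-Chandra modules by Proposition \ref{Pind} and \S\ref{SSosc}. Conversely, let $V$ be a simple Harish-Chandra module. If it has an interior weight, then it belongs to (2) by Proposition \ref{Posc}. Otherwise Propositions \ref{Pnull} and \ref{Phw} show that it belongs to (3) or is of highest weight type; note that every character is of highest weight type. In the latter case, Proposition \ref{Pind} gives the stated form of $N$.

The modules in (2) have an interior weight, while those in (1) and (3) do not. Finally, $\xi$ is bounded above on the differences of the weights of $L_\xi(N)$ from a fixed weight. It is not bounded above on the weights $\pm\e_i$ of the module in (3). So (1) and (3) are disjoint.
\end{proof}

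\begin{crlre}
Let $V$ be a simple Harish-Chandra $\g$-module.
\begin{enumerate}
\item $V$ is multiplicity-free or of highest weight type.
\item If $\g=\q(\infty)$, then $V$ is of highest weight type.
\item If $\g=\p(\infty)$, or $\g=\osp(\infty|2n)$ with $n$ finite, then $V$ is of highest weight type or is the natural module twisted by a character.
\end{enumerate}
\end{crlre}

\begin{rmk}
\
\begin{enumerate}
\item The theorem also covers the simple superalgebras $[\g,\g]$. For $\g=\gl(m|n)$ and $\p(\infty)$, distinct elements of $\sum_i\ZZ\e_i$ have distinct restrictions to $\h\cap[\g,\g]$. So every simple Harish-Chandra $[\g,\g]$-module extends to one over $\g$. For $\q(\infty)$, induction at most doubles the multiplicities and the length. So every such module embeds in a simple Harish-Chandra $\g$-module.
\item For a fixed $\xi$, the module $L_\xi(N)$ determines $N$ as its top component. As in finite rank, different height functions can give the same module, and we do not list these coincidences.
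\end{enumerate}
\end{rmk}

\end{document}
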